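# Exact Limit Multiplicities for All Cohomological Representations of Unitary Groups at Split Level

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ be a unitary group attached to any CM extension, and let $\pi_0$ be any cohomological representation of $G_\infty$. Assuming the endoscopic classification, we find the leading term, with a power-saving error, of the multiplicity of $\pi_0$ as the level grows at split primes. The level at finitely many other primes is fixed but arbitrary, and the count may be weighted by Satake parameters. Dalal and Gerbelli-Gauthier obtained such a formula for unramified extensions and a restricted class of $\pi_0$. We deduce that in a split $\mathfrak p$-adic tower of compact unitary locally symmetric spaces, every Betti number either vanishes identically or is asymptotic to a positive constant times an integral power of the level. We also disprove a conjecture on cancellation among Arthur's signs.

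## 1. Introduction

### 1.1. Context

**1.1.1. The counting problem.** Let $E/F$ be a CM extension and $G$ an extended pure inner form of the quasisplit unitary group $U(N)$. For a cohomological unitary representation $\pi_0$ of $G_\infty$ and a test function $f$ on $G(\mathbb A^\infty)$, put
$$m(\pi_0,f)=\sum_\pi m_{\rm disc}(\pi)\,\mathbf 1_{\pi_\infty\cong\pi_0}\operatorname{tr}\pi^\infty(f).$$
If $f=\bar{\mathbf 1}_K$ is the normalized indicator function of a compact open subgroup, this is the multiplicity $m(\pi_0,K)$ of $\pi_0$ at level $K$.

For discrete series $\pi_0$, asymptotics with error terms are due to Shin–Templier [ST16] and Dalal [Dal22]. The remaining $\pi_0$ are non-tempered and much rarer. Marshall [Mar14], Marshall–Shin [MS19] and Gerbelli-Gauthier [Ger20] bounded their multiplicities using the endoscopic classification.

**1.1.2. Exact asymptotics.** A discrete Arthur parameter is a formal sum $\psi=\bigoplus_{i=1}^k\tau_i[d_i]$, with $\tau_i$ cuspidal on $\mathrm{GL}_{T_i}/E$. Its *shape* is $\Delta=(T_i,d_i,\lambda_i)_i$, where $\lambda_i$ is the infinitesimal character of $\tau_i$. The finite set $\Delta(\pi_0)$ of shapes whose archimedean packet contains $\pi_0$ is described in [DGG22, §11.2].

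Dalal and Gerbelli-Gauthier [DGG22, Thm 11.4.1] found the leading term of $m(\pi_0,f)$ at growing split level under three restrictions:

1. $E/F$ and $G$ are unramified at all finite places, and there is no auxiliary level structure.
2. The dominant shapes are "odd GSK": the $d_i$ are odd and distinct, and $T_i=1$ whenever $d_i>1$.
3. The level is prime to $6$.

Their leading constant can vanish for reasons of sign, and then only an upper bound remains. For general shapes they prove an upper bound and conjecture [DGG22, Conj. 9.6.3] that the true exponent is
$$R_0(\Delta)=\tfrac12\Big(N^2-\sum_iT_id_i^2\Big)+\tfrac12\sum_iT_i(T_i+1).$$

**1.1.3. Later work.** Dalal, Gerbelli-Gauthier and Marshall [DGGM25] proved a uniform bound for fixed vectors in representations of $p$-adic $\mathrm{GL}_N$. This is the local input that [DGG22, §9.6] asks for, so we regard the upper bound with exponent $R_0+\epsilon$ as known. It does not produce a leading term. Root numbers in related families are studied in [DGG24], in the weight aspect.

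### 1.2. Results

We remove all three restrictions. Fix a finite set $S_0$ of finite places with the following property. Outside $S_0$, the extension $E/F$ is unramified and the inner twist is trivial, and at inert places the Whittaker datum is adapted to the chosen hyperspecial subgroup $K_v$. Fix any $\varphi\in C_c^\infty(G_{S_0})$. The following data may vary:

- a finite set $S_1$ of further finite places, and a function $f_{S_1}$ with $\|f_{S_1}\|_\infty\le1$ in the truncated spherical Hecke algebra $\mathscr H^{\rm ur}(G_{S_1})^{\le\kappa}$ of [ST16];
- an ideal $\mathfrak n=\prod\mathfrak p_v^{n_v}$, prime to $S=S_0\cup S_1$, whose prime factors split in $E$.

We keep $S_1$ away from a finite set of places that depends only on $G$. A Hecke operator at such a place can be absorbed into $\varphi$. Put $f_{\mathfrak n}=\varphi f_{S_1}\bar{\mathbf 1}_{K^S(\mathfrak n)}$, where $K^S(\mathfrak n)$ is the principal congruence subgroup.

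For a shape $\Delta$, let $H=\prod_iU(T_i)$. At a split place, let $\mu_v$ be the Plancherel measure of $H_v=\prod_i\mathrm{GL}_{T_i}(F_v)$, let $\tau[d]$ denote the Speh representation, and put
$$L_v(\Delta,n)=q_v^{-nR_0(\Delta)}\int\dim\big(\tau_1[d_1]\times\dots\times\tau_k[d_k]\big)^{K(n)}\,d\mu_v(\tau).$$
Let $L_\Delta(\mathfrak n)=\prod_{v\mid\mathfrak n}L_v(\Delta,n_v)$. Let $\mu^\Delta_{S_1}$ be the image of the unramified Plancherel measure of $H_{S_1}$ in the space of Satake parameters of $G_{S_1}$.

**Theorem 1.2.1.** *Let $E/F$, $G$ and $\pi_0$ be arbitrary. There are constants $\delta>0$, $A$, $B$ such that the contribution of each $\Delta\in\Delta(\pi_0)$ to $m(\pi_0,f_{\mathfrak n})$ is*
$$|\mathfrak n|^{R_0(\Delta)}\Big(C_\Delta(\varphi)\,\mu^\Delta_{S_1}(\widehat f_{S_1})\,L_\Delta(\mathfrak n)+O\big(|\mathfrak n|^{-\delta}q_{S_1}^{A+B\kappa}\big)\Big).$$
*The constant $C_\Delta(\varphi)$ is the Plancherel integral (6.2.1), and $\delta$ depends only on $N$. If $\min(T_i,d_i)=1$ for every $i$, then any $\delta<1$ is allowed.*

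To evaluate the Euler factors, let $\mathcal O$ be the ring of integers of $F_v$, let $q=q_v$, and put $\Gamma_t=\prod_{i=1}^t(1-q^{-i})$. For a separable monic $P\in\mathcal O[t]$ of degree $T$, put $R_P=\mathcal O[t]/(P)$ and $A_P=R_P\otimes F_v$. Normalize the Haar measure on $\mathrm{GL}_d(A_P)$ to agree on $\mathrm{GL}_d(R_P)$ with the additive measure that gives $M_d(R_P)$ volume $1$. Define
$$J_d(P)=\Gamma_{Td}\sum_\Lambda\frac1{\operatorname{vol}(\operatorname{Aut}\Lambda)},\qquad c_v(T,d)=\int_{\mathcal O^T}J_d(P)\,dP.\tag{1.2.1}$$
Here $\Lambda$ runs over the isomorphism classes of $R_P$-lattices in $A_P^d$, and $dP$ is Haar probability measure on the coefficients.

**Theorem 1.2.2.** *The integral $c_v(T,d)$ converges and equals $1+O(q^{-1})$. The factors $L_v(\Delta,n)$ are positive, and uniformly in $v$ and $n$,*
$$L_v(\Delta,n)=\Gamma_N\prod_i\frac{\Gamma_{T_i}}{\Gamma_{T_id_i}}\,c_v(T_i,d_i)+O\big(q^{-\max(1,\delta n)}\big).$$
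*In particular $L_\Delta(\mathfrak n)=|\mathfrak n|^{o(1)}$.*

**1.2.1. Corollary: multiplicities.** A shape whose leading constant vanishes contributes nothing at all. We therefore get a true asymptotic in every case.

**Corollary 1.2.3.** *Let $K_0\subset G_{S_0}$ be compact open and put $C_\Delta=C_\Delta(\bar{\mathbf 1}_{K_0})$. Then $C_\Delta\ge0$. If every $C_\Delta$ vanishes, then $m(\pi_0,K_0K(\mathfrak n))=0$ for all $\mathfrak n$. Otherwise, let $R$ be the largest $R_0(\Delta)$ with $C_\Delta>0$. Then*
$$m(\pi_0,K_0K(\mathfrak n))=\big(1+O(|\mathfrak n|^{-\delta})\big)\,|\mathfrak n|^{R}\sum_{R_0(\Delta)=R}C_\Delta L_\Delta(\mathfrak n).$$
*If $G$ comes from a Hermitian space and $S_0$ contains a non-split place where the twist is trivial, then every $C_\Delta$ is positive once $K_0$ is small enough.*

**1.2.2. Corollary: cohomology.** Suppose that $G$ is anisotropic, and let $\mathfrak p\notin S_0$ be a split prime of norm $q$.

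**Corollary 1.2.4.** *Fix a degree and a finite-dimensional complex coefficient system. The corresponding Betti number of $G(F)\backslash G(\mathbb A)/K_\infty K_0K(\mathfrak p^n)$ either vanishes for all $n$, or equals $c\,q^{nR}(1+O(q^{-\delta n}))$ for some $c>0$ and some integer $R$.*

**1.2.3. Corollary: signs.** When the $d_i$ have mixed parity, [DGG22, Conj. 9.6.4] predicts that the signs $\epsilon_\psi$ cause cancellation in the stable trace formula. Corollary 7.2.1 shows that this is false.

**1.2.4. Conditionality and limitations.** Like [DGG22], we assume the endoscopic classification of [Mok15] and [KMSW14], including non-generic parameters of inner forms. Theorem 1.2.2 is unconditional.

We do not treat levels that grow at non-split primes, since §4 uses the mirabolic subgroup of $\mathrm{GL}_N$. In the range covered by [DGG22], our error term is weaker than theirs by a factor $|\mathfrak n|^\epsilon$.

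### 1.3. Summary of Argument

We never compute an endoscopic transfer. Instead we view the contribution of $\psi$ as a product of local functions of the tempered parameters $\tau_v$, and we prove an equidistribution theorem that can integrate those functions.

In §2 we show that split places do not affect Arthur's sign. In §3 we realize the local functions as traces on $H$. At the fixed places this uses a Paley–Wiener theorem, as in [Sun25] and [DGG24]. At the growing places it uses types, as in [Wei09] and [Con11], and Cauchy–Schwarz gives a power saving for their orbital integrals.

In §4 we compute $\dim\tau[d]^{K(n)}$ exactly for most $\tau$. The restriction to the mirabolic subgroup comes from [DGGM25]. The result is a Kirillov formula in the spirit of Rodier [Rod75] and Murnaghan [Mur96], valid in every residue characteristic. Related limits of Plancherel masses appear in [LS26].

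Section 5 proves the equidistribution theorem, §6 proves Theorem 1.2.1, and §7 gives the corollaries and an example.

### 1.4. Notation

Outside $S_0$, Haar measures give $K_v$ volume $1$. In a general linear group, $K$ is the standard maximal compact subgroup and $K(n)$ is its principal congruence subgroup of level $n$. The letter $C$ denotes a constant depending only on $N$. We use freely that $\prod_{v\mid\mathfrak n}Cn_v^C\ll_\epsilon|\mathfrak n|^\epsilon$.

We write $q_{S_1}=\prod_{v\in S_1}q_v$ and $\mathcal Q=q_{S_1}^{A+B\kappa}$. The constants $A,B,C,\delta$ may change from line to line. Global implied constants may depend on $G,\pi_0,S_0,\varphi$ and $\epsilon$.

## 2. A-parameters and the Classification

### 2.1. Shapes

Choose a unitary Hecke character $\xi$ of $E$, unramified outside $S_0$, that restricts to the quadratic character $\omega_{E/F}$ of $\mathbb A_F^\times$. It exists because $\omega_{E/F}$ is trivial on
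$$\mathbb A_F^\times\cap E^\times\widehat{\mathcal O}_E^{S_0,\times}=F^\times\widehat{\mathcal O}_F^{S_0,\times}.$$

Fix $\Delta\in\Delta(\pi_0)$. If $\psi$ has shape $\Delta$, then $\tau_i$ has parity $(-1)^{N-d_i}$. Twisting by a fixed power of $\xi$ turns $\tau_i$ into a cuspidal parameter of $U(T_i)$ with regular integral infinitesimal character. We suppress this twist from the notation.

The triples in $\Delta$ are distinct, since $\pi_0$ has regular infinitesimal character. So the parameters of shape $\Delta$ correspond bijectively to the set $\mathcal F(H,\lambda)$ of tuples $\tau=(\tau_i)$ of cuspidal parameters with infinitesimal character $\lambda=(\lambda_i)$.

The component $\psi_\infty$ depends only on $\Delta$ [DGG22, Lem. 4.3.4]. Every $\tau_v$ is tempered [Car12, Thm 1.2]. The centralizer of $\psi$ is $S_\Delta=\{\pm1\}^k$.

### 2.2. The Multiplicity Formula

For finite $v$, let $X_v$ be the set of tempered $L$-parameters of $H_v$. Each $\phi\in X_v$ gives an $A$-parameter $\psi(\phi)=\bigoplus\phi_i[d_i]$, whose centralizer contains $S_\Delta$. Put
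$$\Theta_v(\phi,s,f_v)=\sum_{\pi\in\Pi_{\psi(\phi)}(G_v)}\langle s,\pi\rangle\operatorname{tr}\pi(f_v).$$
Let $\eta(s)$ be the sum of $\langle s,\pi\rangle$ over the occurrences of $\pi_0$ in $\Pi_{\psi_\infty}$. By the multiplicity formula [KMSW14, Thm 1.7.1], the contribution of $\Delta$ to $m(\pi_0,f)$ is
$$\sum_{\tau\in\mathcal F(H,\lambda)}2^{-k}\sum_{s\in S_\Delta}\epsilon_\psi(s)\,\eta(s)\prod_{v<\infty}\Theta_v(\tau_v,s,f_v).\tag{2.2.1}$$

### 2.3. Components

A *family* in $X_v$ is a map $\chi\mapsto\phi_M\chi$, where $\phi_M$ is a tempered parameter of a Levi subgroup $M$ and $\chi$ runs over the unitary unramified characters of $M$. The *components* of $X_v$ are the classes of the equivalence relation generated by families.

At a split place, a component consists of the representations induced from unramified twists of a fixed discrete series of a Levi subgroup. At a non-split place, write $\phi_i=\phi_i^0\oplus\rho\oplus\rho^{c\vee}$ with $\phi_i^0$ discrete. A family fixes $\phi_i^0$ and twists the summands of $\rho$. For $v\notin S_0$, the unramified parameters form one component.

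### 2.4. Root Numbers

**Lemma 2.4.1.** *There is a function $\epsilon_\Delta(\phi,s)$ on $X_{S_0}\times S_\Delta$ that is constant on components in $\phi$ and a character in $s$, with the following property. If $\tau$ is unramified at all non-split places outside $S_0$, then $\epsilon_\psi(s)=\epsilon_\Delta(\tau_{S_0},s)$.*

*Proof.* The definition of $\epsilon_\psi$ by the adjoint representation gives
$$\epsilon_\psi(s)=\prod\epsilon(\tfrac12,\tau_i\times\tau_j^\vee)^{\min(d_i,d_j)},$$
the product being over $i<j$ with $s_i\ne s_j$ and $d_i\not\equiv d_j\pmod2$. Factor each root number using a non-trivial character of $\mathbb A_E/(E+\mathbb A_F)$.

A split place contributes $\epsilon(\frac12,\sigma,\mathbf e)\,\epsilon(\frac12,\sigma^\vee,\mathbf e^{-1})=1$. At a non-split place, the root number of a conjugate self-dual representation is $\pm1$, and that of $\rho\oplus\rho^{c\vee}$ is $1$ [GGP12, Prop. 5.1]. So the local factor is constant in families. In particular, it is the same for all unramified parameters. The archimedean factors depend only on $\Delta$. ∎

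## 3. Local Transfer

### 3.1. General Places

Call a function on $X_v$ *regular* if it is supported on finitely many components and is a trigonometric polynomial on each family. A regular function is bounded, and the indicator function of a component is regular.

Let $\mu_v$ be $|\Pi_\phi|^{-1}$ times the image in $X_v$ of the Plancherel measure of $H_v$. This measure has full support.

**Lemma 3.1.1.** *If $\Phi$ is regular, there is $h\in C_c^\infty(H_v)$ with $\sum_{\pi\in\Pi_\phi}\operatorname{tr}\pi(h)=\Phi(\phi)$ for all $\phi\in X_v$, and with $h(1)=\mu_v(\Phi)$.*

*Proof.* Put $\ell(\pi)=\Phi(\phi)/|\Pi_\phi|$ for $\pi\in\Pi_\phi$, and extend $\ell$ additively. Let $\sigma\in\Pi_{\phi_M}(M)$. Then $\operatorname{Ind}(\sigma\chi)$ is the sum of those members of $\Pi_{\phi_M\chi}(H_v)$ whose component-group character restricts to that of $\sigma$. There are $|\Pi_{\phi_M\chi}(H_v)|/|\Pi_{\phi_M}(M)|$ of them. Hence
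$$\ell(\operatorname{Ind}\sigma\chi)=\Phi(\phi_M\chi)/|\Pi_{\phi_M}(M)|$$
is a trigonometric polynomial in $\chi$.

Also $\ell$ is supported on finitely many Bernstein components. These are the hypotheses of the trace Paley–Wiener theorem in its tempered form [BDK86, Mui18]. So $\ell(\pi)=\operatorname{tr}\pi(h)$ for some $h$. The Plancherel formula gives $h(1)$. ∎

**Proposition 3.1.2.** *For all $f_v\in C_c^\infty(G_v)$ and $s\in S_\Delta$, the function $\phi\mapsto\Theta_v(\phi,s,f_v)$ is regular.*

*Proof.* The endoscopic datum attached to $ss_\psi$ does not depend on $\phi$. By the local character relation [KMSW14, Thm 1.6.1], our function is a constant multiple of a stable character evaluated at one fixed transfer of $f_v$. The parameter of that stable character is obtained by dividing the summands $\phi_i[d_i]$ into two groups and applying fixed twists. So we may assume that $G_v$ is quasisplit and consider the stable character of $\psi(\phi)$.

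Suppose $\phi$ factors through a Levi subgroup, with a general linear factor of rank $t$ inside the $i$th factor of $H_v$. Then $\psi(\phi)$ factors through a Levi subgroup with a corresponding factor of rank $td_i$, compatibly with unramified twists. Its stable character is parabolically induced from that Levi subgroup. It is therefore a trigonometric polynomial along each family.

Finally, the stable character is the twisted trace of a fixed function on the representation of the general linear group attached to $\psi(\phi)$ [Mok15, Prop. 3.1.1 and Thm 3.2.1]. If it is non-zero, that representation has vectors invariant under a fixed compact open subgroup. This leaves finitely many inertial classes for the irreducible summands of the $\phi_i$. Each class has at most two conjugate self-dual members, so finitely many components remain. ∎

Together these statements give the transfer conjectured in [DGG22, Conj. 6.4.1], as a finite sum of products and without the positivity assertion.

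### 3.2. Split Places

Let $M$ be a product of general linear groups over $F_v$, of total rank $r\le N$. Whether an irreducible representation has $K(n)$-fixed vectors depends only on the inertial class of its cuspidal support. It has them exactly when its depth is at most $n-1$, and we then say that it has *level at most $n$*. We need two known facts.

**(T1) Types** [SZ99; Sho18, §6]. Each component $\mathfrak c$ of the tempered dual has an attached irreducible representation $\sigma_{\mathfrak c}$ of $K$. It occurs only in the Bernstein component containing $\mathfrak c$. Within one Bernstein component, the multiplicities of the $\sigma_{\mathfrak c}$ in the tempered representations form a unitriangular matrix whose entries are products of Kostka numbers.

If $\mathfrak c$ has level at most $n$, then $\sigma_{\mathfrak c}$ is trivial on $K(n)$. Indeed, $\sigma_{\mathfrak c}$ is a constituent of the representation of $K$ induced from a semisimple type [BK99]. That type is trivial on a Moy–Prasad group $M_{x,\varrho+}$, where $\varrho\le n-1$ is the depth and the facet of $x$ has the vertex of $K$ in its closure. This group contains $K(n)$.

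**(T2) Counting** [Hen88, BH07]. Consider the discrete series of $\mathrm{GL}_t(F_v)$ that have depth at most $j/t$ and are fixed by no non-trivial unramified twist. They form at most $q^{j+1}$ inertial classes.

Every cuspidal representation is automorphically induced, through an unramified extension, from such a representation of the same depth. So $\mathrm{GL}_t(F_v)$ has at most $tq^{nt}$ inertial classes of cuspidal representations of level at most $n$. Hence $M$ has at most $Cq^{nr}$ components of level at most $n$.

**Proposition 3.2.1.** *Let $\Phi$ be a function on the tempered dual of $M$ that is constant on components, is supported in level at most $n$, and satisfies $|\Phi|\le1$. Then there is a class function $h$ on $K/K(n)$ such that:*

1. *$\operatorname{tr}\tau(h)=\Phi(\tau)$ for tempered $\tau$;*
2. *$|\operatorname{tr}\pi(h)|\le C$ for every irreducible $\pi$;*
3. *for every semisimple $\gamma\in M$, with Weyl discriminant $D(\gamma)$,*
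$$|O_\gamma(h)|\le Cq^{n(r+\dim M_\gamma)/2}\,|D(\gamma)|^{-1/2}\,O_\gamma(\mathbf 1_K).$$

*Proof.* The matrices in (T1) have bounded size and bounded entries. Inverting them gives $h=\sum a_{\mathfrak c}\overline{\operatorname{tr}\sigma_{\mathfrak c}}$ satisfying (1), with $|a_{\mathfrak c}|\le C$. The sum runs over components of level at most $n$.

Any irreducible $\pi$ is a subquotient of a representation induced from a cuspidal one. The restriction of the latter to $K$ is that of a tempered representation. This gives (2).

Let $Z(x)$ be the centralizer of $x$ in $K/K(n)$. By Cauchy–Schwarz, column orthogonality and (T2),
$$|h(x)|\le Cq^{nr/2}|Z(x)|^{1/2}.$$
Suppose that $x\in K$ is conjugate to $\gamma$. The endomorphism $\operatorname{Ad}(x)-1$ of $\operatorname{Lie}(M)(\mathcal O)$ has rank $u=\dim M-\dim M_\gamma$, and $\pm D(\gamma)$ is the sum of its principal $u\times u$ minors. So the product of its non-zero elementary divisors divides $D(\gamma)$. Its kernel modulo $\varpi^n$ therefore has at most $q^{n\dim M_\gamma}|D(\gamma)|^{-1}$ elements. This kernel contains $Z(x)$. Integrating over the orbit gives (3). ∎

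## 4. Fixed Vectors in Speh Representations

In this section $\mathsf F$ is any $p$-adic field, $\tau$ is an irreducible tempered representation of $\mathrm{GL}_T(\mathsf F)$, and $\pi=\tau[d]$. We write
$$N=Td,\qquad\mathfrak g=M_N(\mathcal O),\qquad\beta_d=\tfrac12d^2T(T-1),\qquad\beta=\beta_d.$$
All constants are independent of $\mathsf F$. Fix an additive character $\mathbf e$ that is trivial on $\mathcal O$ but not on $\varpi^{-1}\mathcal O$.

### 4.1. Upper Bounds

This subsection reworks [DGGM25, §3] and [MS19, Lem. A.1] in the form we need. Let $Q$ be the upper parabolic subgroup of type $(N-T,T)$. Let $\mathcal M$ be the mirabolic subgroup, consisting of the matrices with last row $(0,\dots,0,1)$.

By the Langlands classification, $\pi$ embeds in the representation induced from an unramified twist of $\tau[d-1]\otimes\tau$ on $Q$. Write this embedding as $v\mapsto f_v$. Let $\ell$ be a Whittaker functional on $\tau$ for the character $u\mapsto\mathbf e(\varpi^{-n}\sum u_{i,i+1})$. Put $W_v=(1\otimes\ell)f_v$, a function with values in $\tau[d-1]$.

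**Lemma 4.1.1.** *The map $v\mapsto W_v|_{\mathcal M}$ is injective. In particular, $v$ is determined by $f_v|_{\mathcal M\cap K}$.*

*Proof.* The highest derivative of $\pi$ has order $T$ and is irreducible. Moreover $\pi|_{\mathcal M}$ is homogeneous, meaning that every non-zero submodule has a non-zero derivative of this order [Zel80, 6.8 and 8.1]. So every non-zero $\mathcal M$-submodule maps onto $\pi^{(T)}$.

The map $v\mapsto W_v(1)$ is non-zero and factors through $\pi^{(T)}$. Hence the kernel of $v\mapsto W_v|_{\mathcal M}$, which is a submodule, is zero. The second claim follows from $\mathcal M=(Q\cap\mathcal M)(\mathcal M\cap K)$. ∎

**Lemma 4.1.2.** *We have*
$$\dim\tau^{K(n)}\le Cn^Cq^{n\beta_1},\qquad\dim\pi^{K(n)}\le Cn^Cq^{n(\beta-\beta_1)}\dim\tau^{K(n)}.$$

*Proof.* By parabolic induction, it suffices to prove the first bound for cuspidal $\tau$. A matrix coefficient of two $K(n)$-fixed vectors vanishes unless $\|g\|\|g^{-1}\|\le q^{Cn}$ [Lap19, Thm 1].

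For a suitable generic character $\chi$ of the upper unipotent group $U$, and a suitable $K(n)$-fixed $v^\vee$, the integral $\int_U\langle\tau(u)v,v^\vee\rangle\chi(u)^{-1}du$ is a non-zero Whittaker functional. So the Whittaker function of a $K(n)$-fixed vector vanishes at $\operatorname{diag}(a_1,\dots,a_{T-1},1)k$ unless $|\operatorname{val}a_i|\le Cn$ for all $i$.

By the Kirillov model, the vector is determined by these values for $k\in\mathrm{GL}_{T-1}(\mathcal O)$. Modulo $U$ and $K(n)$ there are at most $q^{n\beta_1}$ choices of $k$. This proves the first bound.

By Lemma 4.1.1, a $K(n)$-fixed $v\in\pi$ is determined by the values of $f_v$ at the points of the Grassmannian $\mathrm{Gr}(T-1,N-1)$ over $\mathcal O/\varpi^n$. Thus
$$\dim\tau[d]^{K(n)}\le Cq^{n(T-1)(N-T)}\dim\tau[d-1]^{K(n)}\dim\tau^{K(n)}.$$
Since $(T-1)(N-T)+\beta_1=\beta_d-\beta_{d-1}$, the second bound follows by induction. ∎

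### 4.2. Characters of Congruence Subgroups

Let $n\ge2$, $l=\lfloor n/2\rfloor$ and $l'=n-l$. The characters of $K(l')/K(n)$ are
$$\mathbf e_Y(1+x)=\mathbf e(\varpi^{-n}\operatorname{tr}xY),\qquad Y\in\mathfrak g/\varpi^l\mathfrak g.$$
We say that $Y$ *occurs* in $\pi$ if $\mathbf e_Y$ does.

Let $B\subset\mathfrak g$ be a union of cosets of $\varpi^l\mathfrak g$, and let $\nu_\pi(B)$ be the total multiplicity of its cosets in $\pi$. Then $\nu_\pi(\mathfrak g)=\dim\pi^{K(n)}$. Also $\nu_\pi(B)=\operatorname{tr}\pi(f_B)$, where
$$f_B(1+x)=[K:K(n)]\int_B\mathbf e(-\varpi^{-n}\operatorname{tr}xY)\,dY.\tag{4.2.1}$$
This function is supported in $K(l')$. Since traces are invariant under conjugation,
$$\nu_\pi(B)=\nu_\pi(gBg^{-1})\tag{4.2.2}$$
whenever $g\in\mathrm{GL}_N(\mathsf F)$ and both sets are unions of cosets of $\varpi^l\mathfrak g$ inside $\mathfrak g$.

For monic $P$ of degree $T$, let $Y_P\in\mathfrak g$ be block diagonal with $d$ copies of the companion matrix of $P$. We take the companion matrix to have ones on the subdiagonal and the coefficients in the last column.

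**Lemma 4.2.1.** *Suppose that $\tau^{K(n)}\ne0$.*

1. *All $X$ occurring in $\tau$ have the same characteristic polynomial $P_\tau$ modulo $\varpi^l$.*
2. *If $Y$ occurs in $\pi$, then modulo $\varpi^l$ its characteristic polynomial is $P_\tau^d$, and $P_\tau(Y)=0$.*
3. *For every $P$, the multiplicity of $Y_P$ in $\pi$ is either $0$ or $q^{(l'-l)\beta}$.*

*Proof.* (1) Two characters occurring in an irreducible representation are intertwined by some group element. By additive duality, the corresponding cosets then contain conjugate matrices.

(2) Let $v\ne0$ be an eigenvector for $\mathbf e_Y$. By Lemma 4.1.1, $f_v(k)\neq0$ for some $k\in\mathcal M\cap K$. This vector transforms under $Q\cap K(l')$ by $\mathbf e_{kYk^{-1}}$, and the unipotent radical of $Q$ acts trivially. So $kYk^{-1}$ is block upper triangular modulo $\varpi^l$, with diagonal blocks that occur in $\tau[d-1]$ and in $\tau$. The claim about the characteristic polynomial follows by induction on $d$.

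By Cayley–Hamilton for the lower block, the last row of $P_\tau(kYk^{-1})$ vanishes modulo $\varpi^l$. As $k\in\mathcal M\cap K$, the last row of $P_\tau(Y)$ vanishes too. Every $K$-conjugate of $Y$ also occurs, so every row vanishes.

(3) The group $K(l)$ fixes $\mathbf e_{Y_P}$, so it acts on the eigenspace. Let $v$ be an eigenvector and let $N-T+2\le j\le N$. Suppose that $W_v(g)\ne0$ for some $g\in\mathrm{GL}_{j-1}(\mathsf F)$.

Take $x\in\varpi^{l'}\mathfrak g$ supported in column $j$, above the diagonal. Then $g(1+x)=(1+gx)g$. Comparing the right and left equivariance of $W_v$ gives
$$\mathbf e(\varpi^{-n}x_{j-1,j})=\mathbf e(\varpi^{-n}(gx)_{j-1,j}).$$
So the last row of $g$ is congruent to $(0,\dots,0,1)$ modulo $\varpi^l$. Hence $g=ug'k_j$, where $u$ is unipotent and supported in column $j-1$, where $g'\in\mathrm{GL}_{j-2}(\mathsf F)$, and where $k_j\in K(l)\cap\mathrm{GL}_{j-1}$ differs from $1$ only in its last row. There are $q^{(l'-l)(j-1)}$ choices of $k_j$ modulo $K(l')$.

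Apply this for $j=N,N-1,\dots,N-T+2$ in turn, replacing $v$ by $\pi(k_j)v$ each time. The sum of the numbers $j-1$ is $\beta_d-\beta_{d-1}$. So $W_v|_{\mathcal M}$ is determined by its values at $q^{(l'-l)(\beta_d-\beta_{d-1})}$ elements of $K(l)$. Each value is an eigenvector in $\tau[d-1]$ for the matrix with $d-1$ companion blocks. By Lemma 4.1.1 and induction on $d$, the multiplicity is at most $q^{(l'-l)\beta}$.

This settles the case of even $n$. For odd $n$, the eigenspace is a projective representation of $K(l)/K(l')\cong\mathfrak g/\varpi\mathfrak g$, with commutator pairing $\mathbf e(\varpi^{-1}\operatorname{tr}Y_P[x,y])$. The radical of this pairing is the centralizer of $Y_P$ modulo $\varpi$, which has dimension $Td^2=N^2-2\beta$. So the multiplicity is divisible by $q^\beta$. ∎

### 4.3. An Exact Formula

**Proposition 4.3.1.** *Suppose that $n\ge2$ and $\tau^{K(n)}\ne0$. Let $P$ be a monic lift of $P_\tau$, and let $j$ be the valuation of its discriminant. If $(N+4)j<l$, then*
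$$\dim\tau[d]^{K(n)}=q^{n\beta}J_d(P).$$

*Proof.* Let $\Omega\subset M_N(\mathsf F)$ be the conjugacy class of $Y_P$. It consists of the $Y$ with $P(Y)=0$ and characteristic polynomial $P^d$. The centralizer of $Y_P$ is $\mathrm{GL}_d(A_P)$.

Give $K$ volume $\Gamma_N$ and give the centralizer the measure used in (1.2.1). Let $\omega_P$ be the quotient measure on $\Omega$. The $K$-orbits in $\Omega\cap\mathfrak g$ correspond to the isomorphism classes of $R_P$-lattices, so $\omega_P(\mathfrak g)=J_d(P)$. We compare $\nu_\pi$ with $\omega_P$.

*Step 1: the comparison near $Y_P$.* Suppose that $Y\equiv Y_P\pmod\varpi$ and $P(Y)\equiv0\pmod{\varpi^l}$. Let $v_1,\dots,v_d$ be the standard cyclic vectors of $Y_P$. The map $Y_P^av_b\mapsto Y^av_b$, for $0\le a<T$, lies in $K(1)$ and conjugates $Y_P$ to $Y$ modulo $\varpi^l$. If $P(Y)=0$, it does so exactly.

So on $Y_P+\varpi\mathfrak g$, both measures are spread uniformly over the $K(1)$-orbit of $Y_P$ modulo $\varpi^l$. This orbit has $q^{2\beta(l-1)}$ elements. Since $\omega_P(Y_P+\varpi\mathfrak g)=q^{-2\beta}$, each element has $\omega_P$-measure $q^{-2\beta l}$. By Lemma 4.2.1(3), there is $c\in\{0,1\}$ such that
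$$\nu_\pi(B)=c\,q^{n\beta}\omega_P(B)\tag{4.3.1}$$
for every union $B$ of cosets of $\varpi^l\mathfrak g$ inside $Y_P+\varpi\mathfrak g$.

*Step 2: every occurring $Y$ is congruent modulo $\varpi^{l-j}$ to a point of $\Omega$.* The discriminant lies in the ideal $(P,P')$ of $\mathcal O[t]$, and $P(Y)\equiv0\pmod{\varpi^l}$. Hence $\|P'(Y)^{-1}\|\le q^j$. As $l>2j$, Newton's method in the commutative algebra $\mathsf F[Y]$ gives $\tilde Y\equiv Y\pmod{\varpi^{l-j}}$ with $P(\tilde Y)=0$.

Write the characteristic polynomial of $\tilde Y$ as $\prod(t-\alpha_i)^{k_i}$, where the $\alpha_i$ are the roots of $P$. It is congruent to $P^d$ modulo $\varpi^{l-j}$. If some $k_i<d$, then expanding at $\alpha_i$ gives
$$\prod_{i'\ne i}(\alpha_i-\alpha_{i'})^{k_{i'}}\equiv0\pmod{\varpi^{l-j}}.$$
This is impossible, because the left side has valuation at most $Nj<l-j$. So every $k_i=d$, and $\tilde Y\in\Omega$.

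*Step 3: every $Y\in\Omega\cap\mathfrak g$ equals $gY_Pg^{-1}$ for some $g$ with $\|g\|,\|g^{-1}\|\le q^j$.* Let $\Lambda$ be $\mathcal O^N$, viewed as an $R_P$-module through $Y$. Let $\mathcal O_A$ be the maximal order of $A_P$, so that $\varpi^j\mathcal O_A\subset R_P$. The module $\mathcal O_A\Lambda$ is free over $\mathcal O_A$. Let $\Lambda_0$ be the $R_P$-span of a basis. Both $\Lambda$ and the free module $\Lambda_0$ lie between $\varpi^j\mathcal O_A\Lambda$ and $\mathcal O_A\Lambda$. This gives $g$.

*Step 4: conclusion.* Let $B$ be a coset of $\varpi^{2j+1}\mathfrak g$ in $\mathfrak g$. If $B$ misses $\Omega$, then both sides of (4.3.1) vanish, by Step 2.

Otherwise, Step 3 gives $g$ such that $g^{-1}Bg$ lies in $Y_P+\varpi\mathfrak g$ and is stable under translation by $\varpi^{4j+1}\mathfrak g\supset\varpi^l\mathfrak g$. By (4.2.2) and Step 1, equation (4.3.1) holds for $B$.

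Summing over $B$ gives $\dim\pi^{K(n)}=c\,q^{n\beta}J_d(P)$. Finally $c=1$, because $\pi$ has the same level as $\tau$. ∎

### 4.4. Plancherel Averages

Let $\zeta_\tau$ be the central character of $\tau$. For $z\in\mathcal O^\times$, put
$$I_{T,d}(n,z)=q^{-n(\beta+T(T+1)/2)}\int\zeta_\tau(z)^{-1}\dim\tau[d]^{K(n)}\,d\mu(\tau).$$

**Proposition 4.4.1.** *The integral $c(T,d)$ converges and equals $1+O(q^{-1})$. For $n\ge1$,*
$$I_{T,d}(n,1)=\Gamma_T\,c(T,d)+O\big(q^{-\max(1,\delta n)}\big).$$
*If $z\not\equiv1\pmod{\varpi^{\lceil n/2\rceil}}$, then $I_{T,d}(n,z)=O(q^{-\delta n})$.*

*Proof.* The discriminant is a fixed integral polynomial that is non-zero modulo every prime. This holds both as a function of $P$ and as a function of a matrix $X\in M_T(\mathcal O)$. So in either space, the set where it has valuation at least $j\ge1$ has volume
$$O\big(\min(q^{-1},q^{-\delta j})\big).\tag{4.4.1}$$

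*The case $n\ge2$.* For a monic polynomial $a$ modulo $\varpi^l$, let $B_a\subset M_T(\mathcal O)$ be the set of matrices with characteristic polynomial $a$. Let $f_a$ be the function (4.2.1) attached to $B_a$ on $\mathrm{GL}_T$. The Plancherel formula gives
$$\int_{P_\tau=a}\zeta_\tau(z)^{-1}\dim\tau^{K(n)}\,d\mu(\tau)=f_a(z),\qquad f_a(1)=\Gamma_Tq^{nT^2}\operatorname{vol}(B_a).\tag{4.4.2}$$
In particular, every $a$ equals $P_\tau$ for some $\tau$.

Apply this with $n=2(N+4)j+2$, and combine Proposition 4.3.1 with Lemma 4.1.2. We get $J_d(P)\le C(1+j)^C$ whenever the discriminant of $P$ has valuation $j$. If $j=0$, only the free lattice occurs, and $J_d(P)=1+O(q^{-1})$. Together with (4.4.1), this proves the claims about $c(T,d)$.

Call $a$ *good* if its lifts satisfy $(N+4)j<l$. By Proposition 4.3.1, $J_d$ and $J_1$ are constant on the lifts of a good $a$.

For $d=1$, the measure $\omega_P$ is the fibre measure $dX/dP$. Indeed, both are invariant, and both give $Y_P+\varpi M_T(\mathcal O)$ the mass $q^{T-T^2}$. So $\operatorname{vol}(B_a)=q^{-lT}J_1(a)$ for good $a$.

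For $\tau$ with $P_\tau=a$ good, Proposition 4.3.1 gives
$$\dim\tau[d]^{K(n)}=q^{n(\beta-\beta_1)}\frac{J_d(a)}{J_1(a)}\dim\tau^{K(n)}.$$
By (4.4.2), the good $a$ therefore contribute $\Gamma_T\int_{\rm good}J_d(P)\,dP$ to $I_{T,d}(n,1)$. They contribute $0$ to $I_{T,d}(n,z)$ if $z\notin K(l')$.

By Lemma 4.1.2 and (4.4.2), the remaining $a$ contribute at most $Cn^C\sum_{a\text{ not good}}\operatorname{vol}(B_a)$ in absolute value. By (4.4.1), both this quantity and $\int_{\text{not good}}J_d\,dP$ are $O(q^{-\max(1,\delta n)})$.

*The case $n=1$.* Let $\mathsf T=\prod\mathbb F_{q^{t_i}}^\times$ be a maximal torus of $\mathrm{GL}_T(\mathbb F_q)$, and let $\theta$ be a character of $\mathsf T$ in general position. There is a unique component on which $\tau^{K(1)}$ is the irreducible representation attached to $(\mathsf T,\theta)$, and this representation occurs in no other component. So the Plancherel mass of the component is its degree, $q^{\beta_1}(1+O(q^{-1}))$.

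On this component, $\tau[d]^{K(1)}$ is the semisimple character with centralizer $\prod\mathrm{GL}_d(\mathbb F_{q^{t_i}})$. By [Gre55], its degree is
$$\frac{|\mathrm{GL}_N(\mathbb F_q)|_{p'}}{\prod_i|\mathrm{GL}_d(\mathbb F_{q^{t_i}})|_{p'}}=q^\beta\big(1+O(q^{-1})\big).$$
All but $O(q^{T-1})$ characters of $\mathsf T$ are in general position. Also $\sum_{\mathsf T}|W_{\mathsf T}|^{-1}=1$, where $\mathsf T$ runs over conjugacy classes and $W_{\mathsf T}$ is the rational Weyl group. By orthogonality of characters, these components contribute $\mathbf 1_{z\equiv1\ (\varpi)}+O(q^{-1})$ to $I_{T,d}(1,z)$.

Taking $d=1$ shows that they carry all but a proportion $O(q^{-1})$ of $\int\dim\tau^{K(1)}d\mu=|\mathrm{GL}_T(\mathbb F_q)|$. By Lemma 4.1.2, the other components contribute $O(q^{-1})$. ∎

*Proof of Theorem 1.2.2.* Return to the global meaning of $N$. Counting points of the flag variety modulo $\varpi^n$ gives
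$$\dim\big(\tau_1[d_1]\times\dots\times\tau_k[d_k]\big)^{K(n)}=\frac{\Gamma_N\,q^{n(N^2-\sum T_i^2d_i^2)/2}}{\prod_i\Gamma_{T_id_i}}\prod_i\dim\tau_i[d_i]^{K(n)}.\tag{4.4.3}$$
Hence
$$L_v(\Delta,n)=\Gamma_N\prod_i\Gamma_{T_id_i}^{-1}\,I_{T_i,d_i}(n,1),$$
and Proposition 4.4.1 applies. Each $L_v(\Delta,n)$ is positive, as is its limit. So these factors are bounded above and below uniformly in $v$ and $n$, and $L_\Delta(\mathfrak n)=|\mathfrak n|^{o(1)}$. ∎

## 5. Level-Aspect Asymptotics

### 5.1. Setup

Let $H=\prod U(T_i)$, with center $Z$, and let $\lambda$ be regular integral. Put $r=\sum T_i$ and $b=\frac12\sum T_i(T_i+1)=\frac12(r+\dim H)$. Choose:

- a fixed function $\Phi_{S_0}$ that is a finite sum of products of regular functions, with a test function $h_{S_0}$ from Lemma 3.1.1;
- a spherical function $h_{S_1}$ of degree $O(\kappa)$ and sup norm $O(\mathcal Q)$;
- for each $v\mid\mathfrak n$, functions $\Phi_v$ and $h_v$ as in Proposition 3.2.1, with $n=n_v$.

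Let $h$ be the product of these test functions and of $\mathbf 1_{K_v}$ at the remaining finite places. For $\tau\in\mathcal F(H,\lambda)$, put
$$\Phi(\tau)=\Phi_{S_0}(\tau_{S_0})\,\widehat h_{S_1}(\tau_{S_1})\prod_{v\mid\mathfrak n}\Phi_v(\tau_v)$$
if $\tau$ is unramified outside $S_0$ and $\mathfrak n$. Put $\Phi(\tau)=0$ otherwise.

Finally let $a_\lambda=\operatorname{vol}(H(F)\backslash H(\mathbb A))\deg\lambda$, where $\deg\lambda$ is the common formal degree of the discrete series of $H_\infty$ with infinitesimal character $\lambda$.

### 5.2. Equidistribution

**Theorem 5.2.1.** *There are numbers $a(z)$, depending only on $\lambda$ and satisfying $|a(z)|=a(1)=a_\lambda$, such that*
$$\sum_{\tau\in\mathcal F(H,\lambda)}\Phi(\tau)=\sum_{z\in Z(F)}a(z)h(z)+O_\epsilon\big(|\mathfrak n|^{b-1+\epsilon}\mathcal Q\big).$$
*The estimate is uniform in the $\Phi_v$. In particular, the left side is $O_\epsilon(|\mathfrak n|^{b+\epsilon}\mathcal Q)$.*

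*Proof.* Let $\mathrm{EP}_\lambda$ be the average of the pseudocoefficients of the discrete series with infinitesimal character $\lambda$. Arthur's formula [Art89] reads
$$\sum_\pi m_{\rm disc}(\pi)\operatorname{tr}\pi(\mathrm{EP}_\lambda h)=\sum_M\sum_\gamma a(M,\gamma)\,O^M_\gamma(h_M).$$
Here $M$ runs over cuspidal Levi subgroups and $h_M$ is the constant term. The element $\gamma$ runs over semisimple classes of $M(F)$ that are elliptic at infinity. The terms with $M=H$ and $\gamma$ central form the main term.

*Geometric side.* Let $h^0$ be obtained from $h$ by putting $\mathbf 1_{K_v}$ at each $v\mid\mathfrak n$. Shin and Templier prove that
$$\sum_{M,\gamma}|a(M,\gamma)|\,|O^M_\gamma(h^0_M)|\ll\mathcal Q.\tag{5.2.1}$$
This is the term-by-term estimate in the proof of [ST16, Thm 9.19], taken at a fixed weight. See [Dal22] for groups with center.

For a contributing $\gamma$, the discriminant $D(\gamma)$ in $M$ is integral outside $S$. It is bounded at $S_0$ and at infinity, and it is $O(\mathcal Q)$ over $S_1$. By the product formula, $\prod_{v\mid\mathfrak n}|D(\gamma)|_v^{-1}\ll\mathcal Q$.

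For $v\mid\mathfrak n$, the trace of $(h_v)_M$ on the tempered dual of $M_v$ is $\Phi_v\circ\operatorname{Ind}$. This function satisfies the hypotheses of Proposition 3.2.1 for $M_v$. Test functions with the same tempered traces have the same orbital integrals [Kaz86, Thm 0]. So Proposition 3.2.1(3) applies to $(h_v)_M$, and
$$|O^M_\gamma(h_M)|\ll|\mathfrak n|^{(r+\dim M_\gamma)/2+\epsilon}\,\mathcal Q\,|O^M_\gamma(h^0_M)|.$$
Outside the main term we have $\dim M_\gamma\le\dim H-2$. By (5.2.1), those terms sum to $O(|\mathfrak n|^{b-1+\epsilon}\mathcal Q)$. The same estimate bounds the main term by $O(|\mathfrak n|^{b+\epsilon}\mathcal Q)$.

*Spectral side.* We use induction on $b$. If $\tau\in\mathcal F(H,\lambda)$, then every member of its packet occurs exactly once in the discrete spectrum. So $\tau$ contributes $\Phi(\tau)$.

The other parameters with infinitesimal character $\lambda$ fall into finitely many shapes. Those of a given shape are indexed by a set $\mathcal F(H',\lambda')$, where $H'=\prod U(T'_j)$ has $b'\le b-1$. We bound the contribution of $\tau'\in\mathcal F(H',\lambda')$ by summing absolute values over its packet, place by place.

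- At infinity the sum is $O(1)$.
- At $v\in S_0$ it is $O(\sum_\pi\dim\pi^{U})$ for a fixed compact open subgroup $U$. By Proposition 3.1.2 with $s=1$, this is bounded and supported on finitely many components.
- At $v\mid\mathfrak n$ the packet is a singleton. By Proposition 3.2.1(2), the trace is at most $C$, and it vanishes unless $\tau'_v$ has level at most $n_v$.
- At the remaining places $\tau'$ must be unramified. The places in $S_1$ contribute $O(\|h_{S_1}\|_1)=O(\mathcal Q)$.

Apply the theorem to $H'$, with indicator functions at $S_0$ and at the primes dividing $\mathfrak n$. It shows that $O(|\mathfrak n|^{b'+\epsilon})$ parameters $\tau'$ satisfy these conditions. Their total contribution is $O(|\mathfrak n|^{b-1+\epsilon}\mathcal Q)$. When $H$ is a torus there are no other parameters, which starts the induction. ∎

## 6. Application to Limit Multiplicities

### 6.1. Counting a Shape

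Fix $\Delta$ and write $R_0=R_0(\Delta)$. For $v\notin S_0$, the function $\Theta_v(\phi,s,f_{\mathfrak n,v})$ does not depend on $s$. We denote it by $\Theta_v(\phi)$.

For $v\mid\mathfrak n$, it is the dimension (4.4.3). For the other $v$, it vanishes unless $\phi$ is unramified, and it is then the Satake transform of $f_{\mathfrak n,v}$ at $\psi(\phi)$.

**Proposition 6.1.1.** *Let $W$ be a finite sum of products of regular functions on $X_{S_0}$. Then*
$$\sum_{\tau\in\mathcal F(H,\lambda)}W(\tau_{S_0})\prod_{v\notin S_0}\Theta_v(\tau_v)=|\mathfrak n|^{R_0}\Big(a_\lambda\,\mu_{S_0}(W)\,\mu_{S_1}^\Delta(\widehat f_{S_1})\,L_\Delta(\mathfrak n)+O(|\mathfrak n|^{-\delta}\mathcal Q)\Big).$$

*Proof.* By [DGG22, Lems. 6.2.2 and 6.2.3], the factor at $S_1$ is $\widehat h_{S_1}$ for a function $h_{S_1}$ as in §5.1. By Plancherel, $h_{S_1}(1)=\mu^\Delta_{S_1}(\widehat f_{S_1})$.

For $v\mid\mathfrak n$, the function $\Theta_v$ is constant on components, since unramified twists of the inducing data do not change the restriction to $K$. It is supported in level at most $n=n_v$. By (4.4.3) and Lemma 4.1.2, it is at most $Cn^Cq^{n(R_0-b)}$.

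Rescale these functions and apply Theorem 5.2.1. The error term is $O(|\mathfrak n|^{R_0-1+\epsilon}\mathcal Q)$. The main term is $\sum_za(z)h(z)$, where now for $v\mid\mathfrak n$ and $z=(z_i)$,
$$h_v(z)=q^{nR_0}\,\Gamma_N\prod_i\Gamma_{T_id_i}^{-1}\,I_{T_i,d_i}(n,z_i).$$
The term $z=1$ is the stated main term.

Every contributing $z_i$ is a norm-one element of $E$ that is a unit outside $S$. Its valuations are $O(1)$ above $S_0$ and $O(\kappa)$ above $S_1$. There are therefore $O(\mathcal Q)$ contributing $z$.

Suppose that $z_i\neq1$. For $v\mid\mathfrak n$, let $w$ be the place of $E$ used to identify $H_v$ with a product of general linear groups. By Proposition 4.4.1,
$$|h_v(z)|\le Cq^{n(R_0-\delta)}\,|z_i-1|_w^{-2\delta}.$$
Indeed, if $z_i\equiv1\pmod{\varpi^{\lceil n/2\rceil}}$, the last factor is at least $q^{\delta n}$ and the trivial bound suffices. The product formula in $E$ gives $\prod_{v\mid\mathfrak n}|z_i-1|_w^{-1}\ll\mathcal Q$. So the terms with $z\ne1$ sum to $O(|\mathfrak n|^{R_0-\delta+\epsilon}\mathcal Q)$.

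If $\min(T_i,d_i)=1$, then $\dim\tau_i[d_i]^{K(n)}=\dim\tau_i^{K(n)}$. In that case $I_{T_i,d_i}(n,z_i)$ vanishes unless $z_i\equiv1\pmod{\varpi^n}$, and the last two estimates hold with $\delta=1$. ∎

### 6.2. Proof of Theorem 1.2.1

For $\phi\in X_{S_0}$, define
$$W_\Delta(\phi)=2^{-k}\sum_{s\in S_\Delta}\epsilon_\Delta(\phi,s)\,\eta(s)\sum_{\pi\in\Pi_{\psi(\phi)}(G_{S_0})}\langle s,\pi\rangle\operatorname{tr}\pi(\varphi),$$
and put
$$C_\Delta(\varphi)=a_\lambda\int W_\Delta\,d\mu_{S_0}.\tag{6.2.1}$$
By Lemma 2.4.1 and Proposition 3.1.2, $W_\Delta$ is a finite sum of products of regular functions.

Every $\tau$ that contributes to (2.2.1) is unramified at the non-split places outside $S_0$. By Lemma 2.4.1, the expression (2.2.1) is therefore the left side of Proposition 6.1.1 with $W=W_\Delta$. ∎

*Remark.* If $\min(T_i,d_i)=1$ for all $i$, then $L_v(\Delta,n)=\Gamma_N\prod_i\Gamma_{T_i}/\Gamma_{T_id_i}$ for every $n$. For odd GSK shapes this agrees with the Euler factor of [DGG22] up to $1+O(q_v^{-2})$. The difference arises because (4.4.3) keeps the exact size of the flag variety, which [DGG22, Lem. 9.2.1] approximates.

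## 7. Examples and Corollaries

### 7.1. Multiplicities and Cohomology

*Proof of Corollary 1.2.3.* Take $\varphi=\bar{\mathbf 1}_{K_0}$. Then $W_\Delta(\phi)=\sum_\pi c(\pi)\dim\pi^{K_0}$, where $c(\pi)\ge0$ is the multiplicity of the character $\epsilon_\Delta(\phi,\cdot)$ in $\eta\cdot\langle\cdot,\pi\rangle$. So $W_\Delta$ is continuous and non-negative.

Since $\mu_{S_0}$ has full support, $C_\Delta=0$ forces $W_\Delta=0$. In that case $\Delta$ contributes nothing for any $\mathfrak n$. For the other shapes, apply Theorems 1.2.1 and 1.2.2, noting that the $R_0(\Delta)$ are integers.

For the last claim it suffices to find one pair $(\phi,\pi)$ with $c(\pi)>0$. At a non-split place, take the $\phi_i$ to be sums of conjugate self-dual characters, all distinct. Then $\psi(\phi)$ is obtained from a discrete $L$-parameter by exchanging the two copies of $\mathrm{SL}_2$.

For the quasisplit group, the packet of $\psi(\phi)$ is the Aubert dual of that $L$-packet, and its members realize every character of the component group [AGIKMS24]. Its stable character is non-zero on the elliptic set. So the packet is also non-empty on the other pure inner form. At split places the packets are singletons.

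Choose arbitrary members at all places of $S_0$ except the distinguished one. By the product formula for the inner twists, the character of $S_\Delta$ that is still required is trivial on $-1$. It is therefore realized at the distinguished place. ∎

*Proof of Corollary 1.2.4.* By Matsushima's formula, the Betti number is a fixed non-negative combination of finitely many multiplicities $m(\pi_0,K_0K(\mathfrak p^n))$. Apply Corollary 1.2.3 and Theorem 1.2.2. ∎

### 7.2. Signs Do Not Cancel

Let $G$ be quasisplit, and let $S_\Delta^G$ be the part of the stable trace formula attached to a shape $\Delta$ in [DGG22, §5]. The second half of [DGG22, Conj. 9.6.4] asserts that $S_\Delta^G(\mathrm{EP}f_{\mathfrak n})=o(|\mathfrak n|^{R_0(\Delta)})$ when the $d_i$ have mixed parity. Here $\mathrm{EP}$ is the Euler–Poincaré function for the infinitesimal character of $\Delta$.

**Corollary 7.2.1.** *Let $E/F$ be unramified at all finite places, and take $S_0=S_1=\emptyset$. For every shape $\Delta$ with regular integral infinitesimal character,*
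$$S^G_\Delta(\mathrm{EP}f_{\mathfrak n})=\pm2^{1-k}a_\lambda\,|\mathfrak n|^{R_0(\Delta)}\big(L_\Delta(\mathfrak n)+O(|\mathfrak n|^{-\delta})\big),$$
*with a sign independent of $\mathfrak n$. The conjectured cancellation therefore fails along $\mathfrak n=\mathfrak p^n$.*

*Proof.* By the stable multiplicity formula, as in the proof of [DGG22, Prop. 5.3.1], the left side equals $2^{1-k}\sum_\tau\epsilon_\psi(s_\psi)\prod_v\Theta_v(\tau_v)$. By Lemma 2.4.1, the sign is the same for all contributing $\tau$. Apply Proposition 6.1.1 with $W=1$. ∎

### 7.3. Example: $U(2,2)$

We first compute $c_v(2,d)$. Put $x=q^{-1}$ and $b_d=c_v(2,d)/\Gamma_{2d}$.

A lattice over the quadratic order $R_P$ has the form $R_P^{d-s}\oplus\Lambda'$, where $\Lambda'$ is a lattice of rank $s$ over the next larger order $R_{P'}$. That order exists exactly when $P(t)=\varpi^2P'((t-\alpha)/\varpi)$ for some $\alpha$ modulo $\varpi$. Summing over $\alpha$, the measure $dP$ becomes $x^2dP'$.

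For $s\geq1$, the two off-diagonal blocks of $\operatorname{End}\Lambda$ are dual lattices, so their volumes cancel. Thus $\operatorname{Aut}\Lambda$ has volume $\Gamma_{d-s}q^{s^2}$ times the volume of $\operatorname{Aut}\Lambda'$, the latter normalized for $P'$. Sorting the free lattices by the factorization of $P$ modulo $\varpi$ gives
$$b_d=\frac{1-x}2\Big(\Gamma_d^{-2}+\prod_{i=1}^d(1-x^{2i})^{-1}\Big)+\frac x{\Gamma_d}+\sum_{s=1}^d\frac{x^{s^2+2}\,b_s}{\Gamma_{d-s}}.$$
Hence $c_v(2,1)=1$ and $c_v(2,2)=(1-x^5)/(1-x^2)$.

Now let $G_\infty$ be a power of $U(2,2)$. Let $\pi_0$ be the representation with bipartition $((1,1),(1,1))$ at each infinite place. This is the case excluded from the Sarnak–Xue theorem of [DGG22], where the exponent obtained is $9$.

The dominant shape has $k=1$ and $T=d=2$, so $R_0=7$. Whenever $C_\Delta>0$, we obtain
$$m(\pi_0,K_0K(\mathfrak p^n))=C_\Delta\,(1-q^{-1})(1-q^{-5})\,q^{7n}\,\big(1+O(q^{-\delta n})\big).$$
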